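\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\bz}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\calt}{\mathcal T}
\newcommand{\head}[1]{\subsection*{\normalsize #1}}
\newcommand{\lab}[1]{{\small\bf #1)}}

\title{Equivariant hyperbolization of $3$-manifolds\\ via Mazur handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 2pt
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auckly, Kim, Melvin and Ruberman that a closed $3$-manifold with a finite group action admits an equivariant, invertible homology cobordism, with twisted coefficients, to a hyperbolic manifold. Our cobordism consists of $1$-handles and $2$-handles that cancel up to homotopy, so it is invertible for every choice of framings. The complement of the attaching link is assembled from copies of one right-angled polyhedron and of the Whitehead link complement, and large framings make the new boundary hyperbolic. The construction is the same for all groups and all stabilizers.
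\end{abstract}

\section{Introduction}\label{S:intro}

Homology cobordism is a coarse relation on $3$-manifolds, and one can ask how much geometry may be imposed on a representative of a given class. Livingston~\cite{livingston} found irreducible representatives, Myers~\cite{myers83} found hyperbolic ones, and Ruberman~\cite{ruberman} arranged for the cobordism to be invertible. Auckly, Kim, Melvin and Ruberman~\cite{akmr} extended this last result to manifolds with finite symmetry and to twisted coefficients. The purpose of this paper is to give a simpler proof of their theorem.

Our conventions are those of \cite{akmr}. Manifolds are smooth and oriented, and group actions are smooth and effective and preserve orientation. We take $M$ to be connected, since a disconnected manifold can be treated one orbit of components at a time. The \emph{singular set} of an action is the set of points with nontrivial stabilizer.

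A $G$-cobordism $P$ from $M$ to $N$ is \emph{equivariantly invertible} if there is a $G$-cobordism $Q$ from $N$ to $M$ such that $P\cup_NQ$ is equivariantly diffeomorphic to $M\times I$, relative to its ends. Projection to $M$ then defines a homomorphism $\pi_1(P)\to\pi_1(M)$, through which $\bz[\pi_1(M)]$ becomes a coefficient system on $P$. We call $P$ a \emph{$\bz[\pi_1(M)]$-homology cobordism} if the inclusions of both ends induce isomorphisms on homology with these coefficients.

\begin{thmA}[\cite{akmr}]
Let a finite group $G$ act on a closed $3$-manifold $M$. Then there is an equivariantly invertible $\bz[\pi_1(M)]$-homology cobordism $P$ from $M$ to a hyperbolic $3$-manifold $N$ on which $G$ acts by isometries, and $P$ is a product along a neighborhood of the singular set.
\end{thmA}

The proof gives a little more: $P$ has only $1$- and $2$-handles, it deformation retracts to $M$, and its inverse is $P$ itself turned upside down. The applications in \cite{akmr}, among them hyperbolic $G$-corks and actions on hyperbolic homology spheres, follow from Theorem~A as explained there.

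The proof in \cite{akmr}, the only one of the full statement that we know, replaces the handles of an orbifold Heegaard splitting by tangle exteriors. The tangles must be both doubly slice and simple, and must remain so in the branched covers prescribed by the stabilizers. Their simplicity is imported from \cite{ruberman} and propagated by Myers' gluing lemma, and a further cobordism and a Gromov norm argument rule out Seifert fibered spaces. None of these steps is needed here. As in \cite{akmr}, we do use geometrization, and the fact that finite actions on hyperbolic manifolds are standard.

Here is the plan. Attach $1$-handles to $M\times I$, and then $2$-handles along a link that is \emph{homotopic} to a cancelling one. By an argument of Mazur, the result has every property in Theorem~A except hyperbolicity, whatever the framings. So it is enough to find such a link with negatively curved complement and to take large framings. The tools for this are collected in \S\ref{S:tech}. In \S\ref{S:graph} we draw the same three segments in each simplex of an invariant triangulation, and obtain a trivalent graph with negatively curved complement. In \S\ref{S:proof} we cut this graph into paths, join the two ends of each path by a $1$-handle, and place in each handle the \emph{Whitehead tangle} of Figure~\ref{F:whitehead}. Its through strand closes up the path. Its two caps reconnect the paths that pass by the feet of the handle, and they contribute nothing up to homotopy.

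\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (0,-.85) -- (0,1.35);
\draw[gray] (4,-.85) -- (4,1.35);
\node[left] at (0,.25) {\small $S^2\times\{0\}$};
\node[right] at (4,.25) {\small $S^2\times\{1\}$};
\draw[very thick] (0,1) -- (4,1);
\draw[very thick] (0,.5) .. controls (3.3,.5) and (3.3,-.5) .. (0,-.5);
\draw[very thick,preaction={draw=white,line width=6pt}]
  (4,.5) .. controls (.7,.5) and (.7,-.5) .. (4,-.5);
\begin{scope}
\clip (1.5,.12) rectangle (2.5,.6);
\draw[very thick,preaction={draw=white,line width=6pt}]
  (0,.5) .. controls (3.3,.5) and (3.3,-.5) .. (0,-.5);
\end{scope}
\foreach \x in {0,4} \foreach \y in {1,.5,-.5} \fill (\x,\y) circle (1.6pt);
\end{tikzpicture}
\caption{The Whitehead tangle: a through strand and two caps}
\label{F:whitehead}
\end{figure}

\begin{remark*}
The ingredients have precedents. Lemma~\ref{L:mazur} is Mazur's argument \cite{mazur} in relative and equivariant form. Cobordisms inverted by their own reverses also appear in Yasui's work \cite{yasui}, and in Kawauchi's imitation theory \cite{kawauchi1,kawauchi2}, which produces hyperbolic manifolds as fixed sets of reflections of $M\times I$.

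The closest relative of \S\ref{S:graph} is a construction of Leininger and Wu \cite{lw}. They remove a fixed tangle from each tetrahedron of a suitable triangulation, and use a partially ideal polyhedron to give the resulting link complement a locally $\CAT(-1)$ metric. Our graph is instead a chain-mail link \cite{roberts} with rungs added, and its vertices provide the places to attach handles. For trivalent graphs with parabolic meridians, and for turning them into links by gluing along thrice-punctured spheres, see \cite{hhmp,hm}. The Whitehead tangle corresponds to the simplest handcuff graph of \cite{hhmp}. When the action is free, a suitable link can also be extracted from Myers' theorem on excellent knots \cite{myers93}, which we do not use.
\end{remark*}

\section{Technical background}\label{S:tech}

\head{Mazur links}

Let $X\subset M$ be the complement of the singular set. Attach $1$-handles $h_1,\dots,h_n$ to $M\times I$ along balls in $X\times\{1\}$, equivariantly and so that $G$ permutes the handles freely. Write $M'$ for the new upper boundary, and $X'\subset M'$ for the complement of its singular set.

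\begin{defn}\label{D:mazur}
A link $L_1\cup\dots\cup L_n$ in $X'$ is a \emph{Mazur link} if
\begin{itemize}
\item[\lab a] $gL_i=L_j$ whenever $gh_i=h_j$, and
\item[\lab b] each $L_i$ is homotopic in $X'$ to a loop that crosses the belt sphere of $h_i$ once, transversely, and misses the other belt spheres.
\end{itemize}
\end{defn}

\begin{lemma}\label{L:mazur}
Attach $2$-handles along a Mazur link, with any $G$-invariant framing, to obtain a cobordism $P$ from $M$ to a manifold $N$. Then $P$ is an equivariantly invertible $\bz[\pi_1(M)]$-homology cobordism, and is a product along a neighborhood of the singular set.
\end{lemma}

\begin{proof}
Let $P_0\subset P$ be the union of $X\times I$ and the handles, so that $G$ acts freely on $P_0$, and let $J$ be a second interval. The $5$-manifold $(P_0/G)\times J$ is built from $(X/G)\times I\times J$ with one $1$-handle and one $2$-handle for each orbit of the $h_i$. These $2$-handles are attached along circles in a $4$-manifold, where homotopic links are isotopic by general position. By \lab b we can therefore isotope the circles until each crosses the belt sphere of its own $1$-handle once and misses the others. All the handles then cancel, regardless of the framings. With corners rounded, this gives a diffeomorphism
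\[
(P_0/G)\times J\longrightarrow (X/G)\times I\times J
\]
that is the identity on the bottom $(X/G)\times\{0\}\times J$ and over the complement of a compact subset of $X/G$.

The bottom is a deformation retract of the target, so this map lifts to an equivariant diffeomorphism of the $G$-covers that is the identity on the bottom. By uniqueness of lifts, it is also the identity over the complement of a compact subset of $X$. It thus extends to an equivariant diffeomorphism
\[
\Phi\colon P\times J\longrightarrow M\times I\times J
\]
that is the identity on $M\times\{0\}\times J$ and on $U\times I\times J$, for some invariant neighborhood $U$ of the singular set.

Now delete the interior of the bottom from the boundary of each side. On the left there remains $(P\times\del J)\cup(N\times J)$, which is the double $P\cup_N-P$. On the right there remains the product of $M$ with three sides of the square $I\times J$, which is $M\times I$. So $\Phi$ exhibits $-P$ as an equivariant inverse of $P$, compatibly with the product structure over $U$.

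Finally, $\Phi$ shows that $M\hookrightarrow P$ is a homotopy equivalence. Hence $H_*(P,M;V)$ and $H^*(P,M;V)$ vanish for every $\bz[\pi_1(M)]$-module $V$, and by duality so does $H_*(P,N;V)\cong H^{4-*}(P,M;V)$.
\end{proof}

\head{Negatively curved tangles}

By a \emph{tangle} $(Z,T)$ we mean a compact $3$-manifold $Z$ bounded by spheres, together with a union $T$ of disjoint proper arcs having three endpoints on each sphere. A \emph{cusp} is a product $C\times[0,\infty)$ with the hyperbolic metric $e^{-2t}g_C+dt^2$, where $(C,g_C)$ is a flat torus or a flat annulus with geodesic boundary.

\begin{defn}\label{D:curved}
A tangle $(Z,T)$ is \emph{negatively curved} if $Z-T$ has a complete length metric such that
\begin{itemize}
\item[\lab a] the metric is locally $\CAT(-1)$ in the interior, and outside a compact subset of the interior it is hyperbolic with totally geodesic boundary, and
\item[\lab b] each strand of $T$ has a deleted neighborhood that is an annular cusp.
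\end{itemize}
\end{defn}

We use the following standard results. In the first, an \emph{all-right} triangle is a spherical triangle with three right angles, and a simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex.

\begin{theorem}\label{T:tools}
\lab a {\rm(Gromov \cite[II.3.14, II.5.18]{bh})} A complex of hyperbolic polyhedra is $\CAT(-1)$ near any vertex whose link is a flag complex of all-right triangles.

\noindent\lab b {\rm(Gromov--Thurston \cite[Theorem 9 and Lemma 10]{bleiler})} Given a simple closed geodesic of length greater than $2\pi$ on the boundary of a torus cusp, the cusp can be replaced by a Riemannian solid torus of negative sectional curvature with that meridian, without changing the metric near the boundary.

\noindent\lab c {\rm(Perelman; see \cite{mt} and \cite[\S1.7]{afw})} A closed aspherical $3$-manifold whose fundamental group contains no $\bz^2$ is hyperbolic.

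\noindent\lab d {\rm(Dinkelbach--Leeb \cite[Theorem H]{dl})} Every smooth action of a finite group on a closed hyperbolic $3$-manifold preserves some hyperbolic metric.

\noindent\lab e {\rm(Adams \cite{adams})} A properly embedded, incompressible thrice-punctured sphere in a complete hyperbolic $3$-manifold of finite volume is isotopic to a totally geodesic one.
\end{theorem}

\begin{proposition}\label{P:glue}
Let $L$ be a link in a closed connected $3$-manifold, obtained from finitely many negatively curved tangles by gluing their boundary spheres in pairs, endpoints to endpoints. Then after finitely many slopes are excluded on each component, every surgery on $L$ is hyperbolic.
\end{proposition}

\begin{proof}
The boundary components of the tangle complements are complete hyperbolic thrice-punctured spheres of finite area. Any diffeomorphism between two such surfaces is isotopic to an isometry, so we may glue by isometries, and the resulting metric is hyperbolic along the seams. Shrink the annular cusps until their cross sections all have the same small circumference. Their boundary horocycles then match, so they join up to form one torus cusp for each component of $L$.

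On each cusp torus, exclude the finitely many slopes of length at most $2\pi$. By Theorem~\ref{T:tools}b, any remaining surgery $N$ has a metric that near each point is either $\CAT(-1)$ or Riemannian of negative curvature. As $N$ is compact, it is locally $\CAT(-\kappa)$ for some $\kappa>0$. By the Cartan--Hadamard and flat torus theorems \cite[II.4.1, II.7.1]{bh}, $N$ is aspherical and $\pi_1(N)$ contains no $\bz^2$. Now apply Theorem~\ref{T:tools}c.
\end{proof}

\head{The Whitehead tangle}

\begin{lemma}\label{L:whitehead}
There is a negatively curved tangle in $S^2\times I$ consisting of a \emph{through strand} $\{\infty\}\times I$ and two \emph{caps}, one with both ends on $S^2\times\{0\}$ and the other with both ends on $S^2\times\{1\}$.
\end{lemma}

\begin{proof}
The complement of the Whitehead link is hyperbolic of finite volume \cite[\S3.3]{thurston}. View it as the open solid torus $\mathbb R^2\times S^1$ minus the usual clasped curve, and take a plane $\mathbb R^2\times\{\mathrm{pt}\}$ that meets the curve twice, away from the clasp. This gives a thrice-punctured sphere. It is incompressible, because each of its essential simple closed curves encircles a puncture and so is essential on a cusp torus. By Theorem~\ref{T:tools}e we may take it to be totally geodesic.

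Cutting along it divides the torus cusps into annular cusps, and leaves $\mathbb R^2\times I$ minus two clasped caps. Since $\mathbb R^2=S^2-\{\infty\}$, this is the complement of the tangle in Figure~\ref{F:whitehead}.
\end{proof}

\section{An equivariant graph}\label{S:graph}

\begin{proposition}\label{P:graph}
There is a $G$-invariant trivalent graph $\Theta\subset M$, disjoint from the singular set, such that
\begin{itemize}
\item[\lab a] $\Theta$ consists of an invariant family of disjoint circles joined by disjoint edges, called \emph{rungs}, and
\item[\lab b] removing small open balls about the vertices of $\Theta$ from $(M,\Theta)$ leaves a negatively curved tangle.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section.

\head{The graph}

Choose a smooth $G$-invariant triangulation $\calt$ of $M$ \cite{illman}. After subdividing, we may assume that an element of $G$ that preserves a simplex fixes it pointwise. Nontrivial elements have fixed sets of dimension at most one, so the singular set lies in the $1$-skeleton of $\calt$.

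Each tetrahedron of the barycentric subdivision $\calt'$ is canonically a copy of a single simplex $\Delta=v_0v_1v_2v_3$, where $v_i$ is the barycenter of an $i$-simplex of $\calt$. Adjacent copies are glued by the identity map of a face. The $1$-skeleton of $\calt$ meets $\Delta$ only in the edge $v_0v_1$. Each of the edges $v_0v_2$, $v_1v_2$ and $v_1v_3$ lies in exactly four tetrahedra of $\calt'$, since in each case there are two independent choices for each of the two missing vertices.

Mark points $a$ and $b$ on $v_1v_2$, in the order $v_1,a,b,v_2$, and draw three segments in $\del\Delta$, as in Figure~\ref{F:polyhedron}a:
\[
\alpha \text{ from $a$ to the midpoint of $v_0v_2$},\qquad
\rho=[a,b],\qquad
\beta \text{ from $b$ to the midpoint of $v_1v_3$}.
\]
Let $\Theta$ be the union of all their copies in $M$. The copies of $\alpha$ form one circle in each triangle of $\calt$, the copies of $\beta$ form one circle around each edge of $\calt$, and the copies of $\rho$ are rungs joining these circles. Clearly $\Theta$ is invariant and misses the $1$-skeleton of $\calt$. This proves \lab a.

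\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\draw (0,0) -- (1.4,2.2) -- (5.4,0) -- (4,-2.2) -- cycle;
\draw (0,0) -- (5.4,0);
\draw[line width=1.6pt] (3.4,1.1) -- (1.7,0) -- (3.7,0) -- (2,-1.1);
\filldraw[fill=gray!20] (1.7,0) circle (.28);
\filldraw[fill=gray!20] (3.7,0) circle (.28);
\node at (1.7,0) {$a$};
\node at (3.7,0) {$b$};
\fill (1.42,0) circle (1.5pt);
\fill (3.98,0) circle (1.5pt);
\node at (1.2,.24) {$a'$};
\node at (4.22,-.24) {$b'$};
\node[left] at (0,0) {$v_1$};
\node[right] at (5.4,0) {$v_2$};
\node[above] at (1.4,2.2) {$v_0$};
\node[below] at (4,-2.2) {$v_3$};
\node at (2.5,.8) {$\alpha$};
\node at (2.85,.2) {$\rho$};
\node at (2.95,-.82) {$\beta$};
\node at (2.7,-3.1) {a) Two faces of $\Delta$, unfolded};
\begin{scope}[shift={(7.4,-1.45)},scale=2.9]
\draw (0,0) rectangle (2.058,1);
\draw (0,1) -- (.786,.382) -- (1.272,.618) -- (2.058,0);
\draw (.786,0) -- (.786,.382);
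\draw (1.272,1) -- (1.272,.618);
\filldraw[fill=white] (0,1) circle (.025);
\filldraw[fill=white] (2.058,0) circle (.025);
\node[below left] at (0,0) {$a'$};
\node[above left] at (0,1) {$\alpha$};
\node[below right] at (2.058,0) {$\beta$};
\node[above right] at (2.058,1) {$b'$};
\node[below] at (.786,0) {$v_1$};
\node[above] at (1.272,1) {$v_2$};
\node at (.8,.49) {$v_0$};
\node at (1.26,.51) {$v_3$};
\node at (.35,.3) {$S_1$};
\node at (1.25,.2) {$S_2$};
\node at (.81,.8) {$S_3$};
\node at (1.71,.7) {$S_4$};
\end{scope}
\node at (10.4,-3.1) {b) The polyhedron $R$, seen from $\rho=\infty$};
\end{tikzpicture}
\caption{The graph in one simplex, and its complement}
\label{F:polyhedron}
\end{figure}

\head{The polyhedron}

Remove from $M$ small open balls about the vertices of $\Theta$, meeting all the copies of $\Delta$ in the same way. Then remove the rest of $\Theta$, and call the result $Y$. Let $a'\in v_1a$ and $b'\in bv_2$ be the points where the spheres about $a$ and $b$ cross these segments.

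The piece $Y\cap\Delta$ is a ball with three disjoint arcs deleted from its boundary. Regard each deleted arc as an ideal vertex, still named $\alpha$, $\rho$ or $\beta$. The piece then has the eight faces listed in the first two columns below.

\begin{center}\small
\begin{tabular}{l|l|l}
face lies in & vertices, in cyclic order & face of $R$\\ \hline
$v_0v_1v_2$ & $a',\ v_1,\ v_0,\ \alpha$ & $S_1$: center $(0,0)$, radius $1$\\
$v_0v_1v_3$ & $v_0,\ v_1,\ \beta,\ v_3$ & $S_2$: center $(s,0)$, radius $r$\\
$v_0v_2v_3$ & $v_3,\ v_2,\ \alpha,\ v_0$ & $S_3$: center $(r,1)$, radius $r$\\
$v_1v_2v_3$ & $b',\ v_2,\ v_3,\ \beta$ & $S_4$: center $(r+s,1)$, radius $1$\\
$v_0v_1v_2$ & $\alpha,\ v_2,\ b',\ \rho$ & wall $y=1$\\
$v_1v_2v_3$ & $\beta,\ v_1,\ a',\ \rho$ & wall $y=0$\\
sphere about $a$ & $a',\ \alpha,\ \rho$ & wall $x=0$\\
sphere about $b$ & $b',\ \beta,\ \rho$ & wall $x=r+s$
\end{tabular}
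\end{center}

\begin{lemma}\label{L:polyhedron}
There is a face-preserving homeomorphism from $Y\cap\Delta$ to a right-angled hyperbolic polyhedron $R$ with ideal vertices $\alpha$, $\rho$ and $\beta$.
\end{lemma}

\begin{proof}
Let $0<r<1<s$ satisfy $rs=1$ and $s^2-r^2=1$; thus $s^2$ is the golden ratio. In the upper half-space, let $R$ be the region over the rectangle $[0,r+s]\times[0,1]$ that lies on or above the four hemispheres $S_i$ of the table. The half-turn of the rectangle preserves $R$ and exchanges $S_i$ with $S_{5-i}$.

Over $(x,y)$, the squared height of $S_i$ is $\ell_i-x^2-y^2$, where
\[
\ell_1=1,\qquad \ell_2=2sx-1,\qquad \ell_3=2rx+2y-1,\qquad \ell_4=2(r+s)x+2y-(r+s)^2.
\]
Consider the points
\[
a'=(0,0),\qquad \alpha=(0,1),\qquad v_1=(r,0),\qquad v_0=(r,1-r^2),
\]
and their respective images $b',\beta,v_2,v_3$ under the half-turn. At $a',\alpha,v_1,v_0$ the maximum of the $\ell_i$ is $1$, and it is attained exactly for $i$ in $\{1\}$, $\{1,3\}$, $\{1,2\}$, $\{1,2,3\}$ respectively. Since the $\ell_i$ are affine, this and the symmetry show that $S_i$ is highest over the quadrilateral labeled $S_i$ in Figure~\ref{F:polyhedron}b. Its squared height there is strictly concave, and is positive at all the corners other than $\alpha$ and $\beta$, where it vanishes. So $R$ is a polyhedron with ideal vertices $\alpha$, $\beta$ and $\rho=\infty$, and its faces are those of the table.

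Adjacent walls are perpendicular. A hemisphere that shares an edge with a wall is centered on that wall, so these are perpendicular too. For the pairs $S_1S_2$, $S_1S_3$ and $S_2S_3$, the squared distances between the centers are
\[
s^2=1+r^2,\qquad r^2+1,\qquad (s-r)^2+1=2r^2.
\]
Each is the sum of the squared radii, so these pairs are orthogonal. The pairs $S_4S_3$ and $S_4S_2$ follow by symmetry.
\end{proof}

\head{The metric}

Use the homeomorphism of Lemma~\ref{L:polyhedron} in every copy of $\Delta$. Then $Y$ is a union of copies of $R$, glued by identity maps along the first six faces in the table, and the last two faces make up $\del Y$. We check Definition~\ref{D:curved}.

Along an edge of $R$ lying in $\del Y$, two copies of $R$ meet, with total angle $\pi$. Along an edge lying in $v_0v_2$, $v_1v_2$ or $v_1v_3$, four copies meet, with total angle $2\pi$. The only other edges are $v_0v_1$, $v_0v_3$ and $v_2v_3$. Their copies form a compact graph in the interior of $Y$, and away from this graph $Y$ is hyperbolic with totally geodesic boundary.

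The link of a vertex $v_i$ in $Y$ is its link in $\calt'$, with every triangle all-right. A barycentric subdivision is flag, and so are its links. Thus $Y$ is $\CAT(-1)$ near $v_i$ by Theorem~\ref{T:tools}a. The local geometry is constant along the interior of each edge, so $Y$ is also locally $\CAT(-1)$ along the three remaining edges.

Finally, fix small horoball neighborhoods of the ideal vertices of $R$. Their copies fill out a deleted neighborhood of each strand, with cross section an annulus tiled by Euclidean rectangles. By the count above, four rectangles meet at each interior corner and two at each boundary corner. So the annulus is flat with geodesic boundary, and the neighborhood is a cusp. The rest of $Y$ is compact, so the metric is complete. This proves Proposition~\ref{P:graph}. \qed

\section{Attaching the handles and the proof of Theorem A}\label{S:proof}

\begin{proof}[Proof of Theorem A]
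Let $\Theta$ be the graph of Proposition~\ref{P:graph}. Since $G$ acts freely near $\Theta$, we can smooth its edges and vertex balls equivariantly by working in the quotient. Likewise we can orient its circles invariantly, by orienting their quotient.

For each rung $\rho$, let $\gamma_\rho$ be the path of three edges formed by $\rho$ and the circle edges leaving its two endpoints. These paths partition the edges of $\Theta$, and $G$ permutes them freely. At each vertex exactly one path ends, namely the one containing the incoming circle edge. The other two edges at that vertex are consecutive edges of a path.

Attach a $1$-handle $h_\rho$ to $M\times I$ along the vertex balls at the two ends of $\gamma_\rho$. Every vertex ball is used exactly once. The handle contributes a copy of $S^2\times I$ to the new boundary $M'$, and in it we place the tangle of Lemma~\ref{L:whitehead}. Choose the attaching maps so that the through strand joins the two ends of $\gamma_\rho$, and at each foot the cap joins the other two edges of $\Theta$. Do this for one rung in each orbit, and translate by $G$.

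The edges of $\Theta$ and the inserted tangles form an invariant link $L\subset M'$, disjoint from the singular set, with one component $L_\rho$ for each rung. This component follows $\gamma_\rho$, makes a detour along a cap at each of its two interior vertices, and closes up along the through strand of $h_\rho$. Since $S^2\times I$ is simply connected, each cap can be homotoped within it, rel endpoints, into the boundary sphere where it begins and ends. After these homotopies, $L_\rho$ crosses the belt sphere of $h_\rho$ once and misses all the others. Thus $L$ is a Mazur link.

By Proposition~\ref{P:graph} and Lemma~\ref{L:whitehead}, the pair $(M',L)$ is glued from negatively curved tangles. Each component of $L$ has infinitely many framings, and Proposition~\ref{P:glue} excludes only finitely many. We can therefore frame one component in each orbit so that none of the translated framings is excluded. Attach $2$-handles with this invariant framing, obtaining a cobordism $P$ from $M$ to a hyperbolic manifold $N$. By Theorem~\ref{T:tools}d, the hyperbolic metric can be chosen so that $G$ acts by isometries. The remaining properties of $P$ are given by Lemma~\ref{L:mazur}.
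\end{proof}

\end{document}
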